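\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fB{\mathfrak{B}}
\newcommand\fH{\mathfrak{H}}
\newcommand\fK{\mathfrak{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}

\title{Driven spins in QED.\\ The periodic state at arbitrary coupling.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

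\begin{abstract}
\noindent
We determine the large time behavior of fixed spins coupled to the quantized electromagnetic field at zero temperature and driven by a time periodic magnetic field. Neither the coupling nor the drive is assumed to be small. We prove that the asymptotic motions form a space of dimension at most $m^2$, where $m$ is the number of bound states of the time averaged Hamiltonian. For one spin in a field with nonzero mean, in particular in the rotating field of magnetic resonance, we deduce that all initial states converge to the same periodic state, at every coupling and without infrared cutoff. We also prove that a nonconstant field always produces a strictly positive radiated power. The main step is a deformation of the time contour, which turns an operation on the emitted photons into an attenuation of the drive.
\end{abstract}

\tableofcontents
\parindent=0pt
\parskip 8pt

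\section{Introduction.}\label{s1}

This article is about the large time behavior of the magnetic resonance model of Amour, Lascar and Nourrigat \cite{ALN}. These authors describe the propagator by a Weyl symbol, with semiclassical estimates on bounded time intervals, and they also set up the model with a rotating field (\cite{ALN}, Theorem 4.2). The equations of Bloch \cite{B} and the theory of resonance fluorescence \cite{M} predict that such a spin forgets its initial state, settles into a periodic motion, and keeps radiating. We prove these three statements for the Hamiltonian dynamics, at every value of the coupling.

Let $\fh$ be the space of all $\xi\in L^2(\R^3;\C^3)$ with $k\cdot\xi(k)=0$, and let $\cF$ be the symmetric Fock space over $\fh$, with vacuum $\Omega$. Write $\Lambda$ for the multiplication by $|k|$, and set $H_f={\rm d}\Gamma(\Lambda)$, $\phi(\xi)=a(\xi)+a^*(\xi)$, $W(\xi)=e^{i\phi(\xi)}$. For $N$ spins at distinct points ${\bf x}_1,\dots,{\bf x}_N$, the Hilbert space is $\cH=\cF\otimes\C^d$ with $d=2^N$. The evolution is $ih\partial_t\psi=H(h,t)\psi$, where
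\be\label{1.1}
H(h,t)=hH_f+h\sum_{\lambda=1}^N\sum_{l=1}^3\big(b_{\lambda l}(t)+\phi(g_{\lambda l})\big)\otimes\sigma_l^{[\lambda]},
\ee
\be\label{1.2}
g_{\lambda l}(k)=\sqrt{\frac h2}\ \frac{i\chi(|k|)|k|^{1/2}}{(2\pi)^{3/2}}\,e^{-ik\cdot{\bf x}_\lambda}\,\frac{k\wedge e_l}{|k|}.
\ee
Here $\sigma_l^{[\lambda]}$ is a Pauli matrix acting on the spin $\lambda$. The parameter $h>0$ is arbitrary, and $\sqrt h$ is the coupling constant. The external fields $b_\lambda:\R\to\R^3$ are bounded, measurable and periodic, with period $\tau=2\pi/\nu$ and means $\overline b_\lambda$. The cutoff $\chi\in C^\infty([0,\infty))$ satisfies, for some $\alpha>0$ and some $r_0\in[0,\nu)$,
\be\label{1.3}
|\chi^{(l)}(r)|\leq c_l\,e^{-\alpha r}\quad(l\geq0),\qquad\qquad\chi(r)\neq0\quad(r>r_0).
\ee
A Gaussian is allowed, with $r_0=0$. A cutoff vanishing near the origin, as in \cite{ALN}, is allowed with $r_0>0$.

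Let $\overline H$ be the mean of $h^{-1}H(h,t)$ over a period, and let $m$ be the dimension of the span of its eigenvectors. For an operator $A$, let $A(t)$ be its Heisenberg evolution from time $0$. We consider the spin correlations
\be\label{1.4}
O(t)=\big(A'_q(t+t'_q)\cdots A'_1(t+t'_1)\big)^*\,A_p(t+t_p)\cdots A_1(t+t_1),
\ee
where $0\leq t_1\leq\dots\leq t_p$, $0\leq t'_1\leq\dots\leq t'_q$, and the $A_i$, $A'_i$ are $d\times d$ matrices of norm at most one. We also consider the field observables $O(t)=(W(\xi)\otimes A)(t)$, where $\xi\in\fh$ is smooth with compact support in $\R^3\setminus\{0\}$.

Our first result says that a periodic drive cannot create long term memory.

\begin{theo}\label{t1.1}
Assume (\ref{1.3}). There are an integer $n\geq1$, real numbers $\vartheta_1,\dots,\vartheta_n$ and linear forms $c_1,\dots,c_n$ on the trace class of $\cH$ with the following properties.

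$(i)$ For each spin correlation or field observable $O$, there are $\tau$-periodic functions $p_l^O$ such that, for every density matrix $\mu$,
\be\label{1.5}
\tr\big(\mu\,O(t)\big)=\sum_{l=1}^nc_l(\mu)\,e^{i\vartheta_lt}\,p_l^O(t)+o(1),\qquad t\to+\infty.
\ee
The remainder is uniform over all spin correlations (\ref{1.4}).

$(ii)$ Suppose that $\mu$ is the product of a spin state and a coherent state $W(\xi)\Omega$, with $\xi$ as above ($\xi=0$ included). Then the remainder for spin correlations is $O(t^{-2})$. It decays faster than any power if $\chi$ vanishes near the origin.

$(iii)$ One has $n\leq m^2$. If $m=1$, then $\tr(\mu\,O(t))=p^O(t)+o(1)$, where $p^O$ is $\tau$-periodic and independent of $\mu$.
\end{theo}

The bound in $(iii)$ is attained for constant fields. Indeed, operators supported on the eigenvectors then evolve almost periodically, and the field observables separate them. The next result computes $m$.

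\begin{theo}\label{t1.2}
Assume (\ref{1.3}) with $r_0=0$. Then $m$ is the multiplicity of the ground state of $\overline H$. One has $m=1$ in each of the following cases.

$(a)$ $N=1$ and $\overline b_1\neq0$.

$(b)$ $N$ is arbitrary and $\min_\lambda|\overline b_\lambda|\geq c_0\,h(1+h)$, where $c_0$ depends only on $N$ and $\chi$.

In these cases all initial states converge to the same periodic state, whatever the amplitude, the shape and the frequency of the oscillating part of the fields.
\end{theo}

Case $(a)$ contains the rotating field $(B_1\cos\nu t,B_1\sin\nu t,\beta_3)$ for all $h>0$, $B_1\in\R$, $\nu>0$ and $\beta_3\neq0$. The last result shows that the limiting motion is out of equilibrium.

\begin{theo}\label{t1.3}
Assume (\ref{1.3}) with $r_0=0$, and suppose that one of the $b_\lambda$ is not almost everywhere constant. Then, for all $N$, all $h>0$ and every initial unit vector $\psi=\Omega\otimes u$, the radiated power $\lim_{t\to\infty}t^{-1}\la\psi,hH_f(t)\psi\ra$ exists and is strictly positive.
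\end{theo}

Outside cases $(a)$ and $(b)$, for instance for zero mean fields, we obtain the bound $n\leq m^2$ but we do not decide uniqueness. The constants in Theorem \ref{t1.1} $(ii)$ come from a compactness argument and are not explicit.

The earlier results that we know on the relaxation of driven spins are perturbative. For the present model, the semiclassical regime is studied in \cite{AJN}, and a Lindblad approximation in a constant field in \cite{AN}. The weak coupling limit with a time dependent Hamiltonian goes back to Davies and Spohn \cite{DS}. Abou Salem and Fr\"ohlich \cite{ASF} prove convergence to a periodic state for a system weakly coupled to fermionic heat baths. De Roeck and Kupiainen \cite{DK1,DK2} prove convergence to a steady state for Gaussian bosonic reservoirs, the vacuum included, at small coupling and under a Fermi golden rule condition. For scattering theory without drive, see \cite{FGS,FS,DGK}. K\"onenberg, Merkli and Song \cite{KMS} allow an arbitrary coupling, at positive temperature, without drive and with a small tunneling term. The physics literature is reviewed in \cite{GH}. In our setting there is no small parameter, no conserved energy bounded from below, and no KMS state.

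The proof of Theorem \ref{t1.1} has three steps. First, we record a state through all the spin correlations that it would produce in the future. A compactness property of these records gives a finite number $n$ of asymptotic motions. Second, we show that $n$ does not decrease when the $l$-th harmonic of the drive is multiplied by $e^{-y|l|\nu}$. The reason is that weighting the emitted photons by $e^{-y|k|}$, together with a displacement, imitates this attenuation for an arbitrarily long time, whereas no operation on emitted photons can change an extremal asymptotic motion. Third, we let $y$ tend to infinity. The field becomes constant, and energy conservation gives $n\leq m^2$.

Several ingredients are borrowed. The expansion of Section \ref{s2.C} is that of Feynman and Vernon \cite{FV}. The records of Section \ref{s3} are close to the hierarchy of \cite{TK} and to the process tensors of \cite{P}, and the compactness argument is modeled on \cite{IM}. The stability of extremal states under observation is familiar for Markovian quantum trajectories \cite{KM}, and the link between energy weights and time shifts is familiar in counting statistics \cite{EHM}. Section \ref{s6} uses the positive cone of Fock space as in \cite{F} and an overlap argument as in \cite{BFS}.

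Theorem \ref{t1.1} $(i)(ii)$ is proved in Section \ref{s3}, and $(iii)$ in Sections \ref{s4} and \ref{s5}. Theorems \ref{t1.2} and \ref{t1.3} are proved in Sections \ref{s6} and \ref{s7}.

{\it Notations.} Scalar products are antilinear in the first variable. The trace norm is $\|\cdot\|_1$, the projection on a unit vector $\psi$ is $P_\psi$, and $\la t\ra=(1+t^2)^{1/2}$. For functions of time we write $f(t)=\int e^{i\omega t}\hat f(\omega)d\omega$. Constants $c$ may depend on the data of the model.

\section{The model in the interaction picture.}\label{s2}

We use a single index $j=(\lambda,l)$ and set $V_j=\sigma_l^{[\lambda]}$ and $z\cdot V=\sum z_jV_j$. Thus
$$h^{-1}H(h,t)=H_f+K(t)+\sum_jV_j\phi(g_j),\qquad K(t)=b(t)\cdot V=\overline K+z(t)\cdot V,$$
where $z=b-\overline b$ has mean zero.

\subsection{The one photon space as functions on a line.}\label{s2.A}

Let $\fk$ be the space of complex $L^2$ tangent vector fields on $S^2$. For $\xi\in\fh$ and $\omega>0$, set $\tilde\xi(\omega)=\omega\,\xi(\omega\,\cdot)\in\fk$. The formula
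$$\xi(x)=(2\pi)^{-1/2}\int_0^\infty e^{-i\omega x}\tilde\xi(\omega)d\omega,\qquad x\in\R,$$
identifies $\fh$ with a closed subspace of $L^2(\R;\fk)$, on which $e^{it\Lambda}$ is the translation by $t$. Indicator functions such as $1_I$ act on the variable $x$, in $L^2(\R;\fk)$. The space $\fh_1=\fh\cap L^1(\R;\fk)$, with the norm $|\xi|_1=\|\xi\|+\|\xi\|_{L^1}$, is a separable Banach space which is dense in $\fh$.

For complex $p$ with $|{\rm Im}\,p|<\alpha$, set $g_j(p)=e^{ip\Lambda}g_j$ and
$$C_{jk}(p)=\la g_j,e^{-ip\Lambda}g_k\ra=\int_0^\infty e^{-ip\omega}S_{jk}(\omega)d\omega,\qquad S_{jk}(\omega)=\la\tilde g_j(\omega),\tilde g_k(\omega)\ra_\fk.$$
The functions $\omega^{-3/2}\tilde g_j(\omega)$ and $\omega^{-3}S(\omega)$ are smooth on $[0,\infty)$, and all their derivatives are $O(e^{-\alpha\omega})$. Integration by parts gives, uniformly for $|y|\leq\alpha/2$,
\be\label{2.1}
\begin{split}
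\|g_j(iy)(x)\|_\fk+\|\partial_yg_j(iy)(x)\|_\fk&\leq c\la x\ra^{-5/2},\\
|C(t+iy)|+|C'(t+iy)|&\leq c\la t\ra^{-4}.
\end{split}
\ee
If $\chi$ vanishes near the origin, these functions are rapidly decreasing.

Fix $\varrho$ with integral one, such that $\hat\varrho\in C_c^\infty(\R)$ is constant near $0$. Set $\varrho_\varepsilon(t)=\varepsilon^{-1}\varrho(t/\varepsilon)-\varepsilon\varrho(\varepsilon t)$. Then $\hat\varrho_\varepsilon\in C_c^\infty(\R\setminus\{0\})$ and
\be\label{2.2}
\varrho_\varepsilon*f\to f\ \hbox{ in }L^1\hbox{ as }\varepsilon\to0,\qquad\hbox{if }f\in L^1\hbox{ and }\textstyle\int f=0.
\ee
Let ${\cal E}$ be the closure in $L^1(\R;\C^{3N})$ of the space of functions $t\mapsto(\la\xi,g_j(t)\ra)_j$, $\xi\in\fh_1$.

\begin{prop}\label{p2.1}
i) If $\hat f\in C_c^\infty((r_0,\infty);\C^{3N})$, there is $\xi$ with $\tilde\xi\in C_c^\infty((0,\infty);\fk)$ such that $f_j(t)=\la\xi,g_j(t)\ra$.

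ii) The space ${\cal E}$ contains every $f\in L^1$ with ${\rm supp}\,\hat f\subset(r_0,\infty)$. It also contains the functions $t\mapsto(\la e,g_j(t+iy)(x)\ra_\fk)_j$, for $e\in\fk$, $x\in\R$ and $0\leq y\leq\alpha/2$.
\end{prop}

{\it Proof.} i) We first show that $S(\omega)$ is invertible for $\omega>r_0$. A nonzero vector $(u_\lambda)\in(\C^3)^N$ in its kernel satisfies $\sum_\lambda e^{-i\omega e\cdot{\bf x}_\lambda}e\wedge u_\lambda=0$ for all $e\in S^2$. Choose a unit vector ${\bf n}'$ such that the numbers ${\bf n}'\cdot{\bf x}_\lambda$ are distinct, and a unit vector ${\bf n}\perp{\bf n}'$. By analytic continuation along a great circle, the identity holds for $e={\bf n}\cosh s+i{\bf n}'\sinh s$. Let $\lambda$ maximize ${\bf n}'\cdot{\bf x}_\lambda$ among the indices with $u_\lambda\neq0$. Letting $s\to+\infty$ gives $({\bf n}+i{\bf n}')\wedge u_\lambda=0$. The same holds with $-{\bf n}$, so $u_\lambda=0$, a contradiction. We can therefore solve $\sum_kq_kS_{kj}=\hat f_j$ and take $\xi=\sum_k\overline{q_k}(\Lambda)g_k$.

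ii) A function of the first kind is an $L^1$ limit of functions as in i). A function of the second kind is integrable with integral zero. Its convolution with $\varrho_\varepsilon$ has the form $\la\xi,g_j(t)\ra$ with $\tilde\xi\in C_c^\infty((0,\infty))\,e$, and we apply (\ref{2.2}). \hfill$\Box$

\subsection{The reduced propagator. Protocols.}\label{s2.B}

A {\it drive} is any bounded measurable function $K$ of time with values in the Hermitian $d\times d$ matrices. Let $U_K(t,s)$ be the unitary propagator of $K(t)+\sum V_j\phi(g_j(t))$. It is given by its Dyson series on finite particle vectors. The Schr\"odinger propagator is $e^{-itH_f}U_K(t,s)e^{isH_f}$.

A {\it word} $w$ on $[s,t]$ is a finite list of letters $(t_i,A_i)$, with $s\leq t_1\leq\dots\leq t_p\leq t$ and matrices $A_i$ of norm at most one. It defines the contraction
$$U_K[w]=U_K(t,t_p)A_p\,U_K(t_p,t_{p-1})\cdots A_1U_K(t_1,s).$$
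The commutation relations and the Duhamel formula give
\be\label{2.3}
a(\xi)U_K[w]=U_K[w]a(\xi)-i\sum_j\int_s^t\la\xi,g_j(r)\ra\,U_K[w\cup(r,V_j)]\,dr,
\ee
\be\label{2.4}
W(\xi)^*U_K[w]W(\xi)=U_{K+z^\xi\cdot V}[w],\qquad z^\xi_j(r)=2\,{\rm Im}\la\xi,g_j(r)\ra,
\ee
\be\label{2.5}
\|U_K[w]-U_{K'}[w]\|\leq\int_s^t\|K(r)-K'(r)\|\,dr.
\ee
For $\xi\in\fh_1$, the function $z^\xi$ is bounded and integrable.

A {\it protocol} on $[s,t]$ is a triple $\pi=(K,w,w')$ made of a drive and two words. For a trace class operator $\mu$, we set
$$\la\pi\ra_\mu=\tr\big(U_K[w]\,\mu_s\,U_K[w']^*\big),\qquad\mu_s=e^{isH_f}\mu e^{-isH_f}.$$
This number is bounded by $\|\mu\|_1$ and does not change when $\pi$ is translated in time. We write $K_{[s,t]}$ for the protocol without letters, and $\pi\cdot\pi'$ for $\pi$ followed by the appropriate translate of $\pi'$.

We call {\it coherent} the states $P_{W(\xi)\Omega\otimes u}$ with $\xi\in\fh_1$. They span a dense subspace of the trace class, because a bounded operator is determined by its Wick symbol.

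\subsection{Insertions and the Wick expansion.}\label{s2.C}

A {\it vertex} is a point $v=(t,j,\pm)$ of $X=\R\times\{1,\dots,3N\}\times\{+,-\}$. The protocol $\pi[v_1,\dots,v_p]$ is obtained from $\pi$ by adding, for each vertex, the letter $(t,V_j)$ to $w$ if the sign is $+$ and to $w'$ if it is $-$. An {\it insertion} is a sequence $\fm=(\fm_p)_{p\geq0}$ of symmetric functions on $X^p$ with $\|\fm\|=\sum\|\fm_p\|_{L^1}<\infty$. With the symmetrized tensor product, insertions form a commutative Banach algebra. We set
$$\la\pi;\fm\ra_\mu=\sum_p\int_{X^p}\fm_p(v)\,\la\pi[v]\ra_\mu\,dv,\qquad|\la\pi;\fm\ra_\mu|\leq\|\fm\|\,\|\mu\|_1.$$
By convention, a term is zero if one of its vertices lies outside the time interval of $\pi$.

For a matrix $\rho$, let $\Phi_\pi\rho=\tr_\cF(U_K[w](P_\Omega\otimes\rho)U_K[w']^*)$. This map is a contraction for the trace norm. Let $\Phi^0_\pi$ be the same map with all $g_j$ replaced by $0$. We define $\Phi_\pi[v]$ and $\Phi_\pi[\fm]$ as above. Applying Wick's theorem to the two Dyson series gives
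\be\label{2.6}
\Phi_\pi[\fm]=\Phi_\pi^0[\fm\,e^{Q/2}].
\ee
Here $Q$ is the following symmetric function on $X^2$, restricted to the interval of $\pi$:
\be\label{2.7}
\begin{split}
Q((t,j,+),(t',k,+))=\overline{Q((t,j,-),(t',k,-))}&=-C_{jk}(t-t')\qquad(t>t'),\\
Q((t,j,+),(t',k,-))&=\la g_k(t'),g_j(t)\ra=C_{kj}(t'-t).
\end{split}
\ee
The series converges absolutely, since $Q$ is bounded. By (\ref{2.6}), adding an integrable kernel $Q'$ to $Q$ amounts to inserting $e^{Q'/2}$. In the same way, adding $\zeta\cdot V$ to the drive of $U_K[w]$ and of $U_K[w']$, with $\zeta$ complex, amounts to inserting $e^{\zeta^\sharp}$, where $\zeta^\sharp(t,j,+)=-i\zeta_j(t)$ and $\zeta^\sharp(t,j,-)=i\overline{\zeta_j(t)}$.

For $\xi\in\fh_1$, set $f^\xi(t,j,+)=\la\xi,g_j(t)\ra$ and $f^\xi(t,j,-)=-\overline{\la\xi,g_j(t)\ra}$.

\begin{prop}\label{p2.2}
For $\xi\in\fh_1$ and trace class $\mu$,
$$\tr\big(W(\xi)U_K[w]\mu_sU_K[w']^*\big)-e^{-\|\xi\|^2/2}\la\pi;e^{f^\xi}\ra_\mu\longrightarrow0\qquad(s\to-\infty),$$
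uniformly over the protocols $\pi=(K,w,w')$ starting at $s$.
\end{prop}

{\it Proof.} If $\mu=P_\Omega\otimes\rho$, the two terms are equal, by $W(\xi)=e^{-\|\xi\|^2/2}e^{ia^*(\xi)}e^{ia(\xi)}$ and (\ref{2.3}). If $\mu$ is coherent with parameter $\xi'$, then by (\ref{2.4}) they differ only by a phase factor, whose argument is at most $2|\la\xi,e^{is\Lambda}\xi'\ra|$ in modulus. This tends to zero. Both terms are uniformly bounded linear forms in $\mu$, so the general case follows by density. \hfill$\Box$

\begin{defi}\label{d2.3}
An insertion is outgoing if it belongs to the closed linear span of the $e^{f^\xi}$, $\xi\in\fh_1$.
\end{defi}

Since $f^{\xi+\xi'}=f^\xi+f^{\xi'}$, outgoing insertions form a closed subalgebra. It contains $f^\xi$ and $f^{i\xi}$, by differentiation. Hence it contains the elements of ${\cal E}$ placed on the $+$ vertices, and their conjugates placed on the $-$ vertices.

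\section{Proof of Theorem \ref{t1.1} $(i)(ii)$ (The memory of a state).}\label{s3}

\begin{defi}\label{d3.1}
Let ${\cal X}$ be the Banach space of bounded functions on the set of all protocols starting at time $0$, with the supremum norm. The memory of a trace class operator $\mu$ is the function $F_\mu(\pi)=\la\pi\ra_\mu$. For a drive $K$ and $t\geq0$, we set
$$(L_t^KF)(\pi)=F(K_{[0,t]}\cdot\pi).$$
A history is a function $\pi\mapsto\la\pi_0\cdot\pi\ra_{P_\Omega\otimes\rho}$, where $\pi_0$ is a protocol and $\|\rho\|_1\leq1$. We denote by $\fH$ the closed absolutely convex hull of the histories, and by $\fB$ their closed linear span.
\end{defi}

The operator $L_t^K$ is a contraction. It preserves $\fH$ and $\fB$, and maps $F_\mu$ to the memory of the evolved state. Every history is a memory. The value of $F\in\fB$ on the empty protocol, which we call its {\it trace}, is preserved by $L_t^K$. By (\ref{2.5}),
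\be\label{3.1}
\|L_t^K-L_t^{K'}\|\leq2\int_0^t\|K(r)-K'(r)\|\,dr.
\ee

Let $X_+$ and $X_-$ be the sets of vertices with positive and negative time. For $v\in X_-$, let $Q_v$ be the restriction of $Q(\cdot,v)$ to $X_+$. Let $\gamma(T)$ be the integral of $\|Q_v\|_{L^1}$ over the vertices with time less than $-T$. By (\ref{2.1}), $\gamma(T)\leq c\la T\ra^{-2}$, and $\gamma$ is rapidly decreasing if $\chi$ vanishes near the origin.

\begin{prop}\label{p3.2}
There is a compact set $\fK\subset{\cal X}$ containing $\fH$ such that, for all drives $K$, all $F\in\fH$ and all $T\geq0$,
\be\label{3.2}
\dist\big(L_T^KF,\ \|F\|\,\fK\big)\leq e^{\gamma(0)}\gamma(T).
\ee
\end{prop}

{\it Proof.} For $v\in X_-^p$ and a matrix $\rho$, define $G_p(v)\rho\in{\cal X}$ by
$$(G_p(v)\rho)(\pi)=\tr\Phi_\pi[Q_{v_1}\cdots Q_{v_p}]\rho.$$
The linear map $G_p(v)$ has norm at most $\prod\|Q_{v_i}\|_{L^1}$. It is norm continuous in $v$, by continuity of translations in $L^1$. Hence $G_p$ is Bochner integrable and $\int\|G_p\|\leq\gamma(0)^p$. Let $\fK$ be the closure of the set of sums
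\be\label{3.3}
\sum_{p\geq0}\frac1{p!}\int_{X_-^p}G_p(v)\rho_p(v)\,dv,\qquad\rho_p\hbox{ measurable},\quad\|\rho_p(v)\|_1\leq1.
\ee
If we truncate the series and approximate each $G_p$ in $L^1$ by a simple function, we obtain a bounded subset of a finite dimensional space. So $\fK$ is compact. It is also absolutely convex.

Let $\pi_0$ end at time $0$. In (\ref{2.6}) for $\pi_0\cdot\pi$, split $Q$ into its parts on $X_-^2$, on $X_+^2$, and between $X_-$ and $X_+$. Expanding the exponential of the last part shows that the history defined by $(\pi_0,\rho)$ is the sum (\ref{3.3}) with $\rho_p(v)=\Phi_{\pi_0}[v]\rho$. Thus $\fH\subset\fK$.

By continuity, it suffices to prove (\ref{3.2}) when $F$ is a finite absolutely convex combination of histories. Represent $L_T^KF$ as above. If all the times of $v$ lie in $[-T,0]$ and $\|A\|\leq1$, then $\tr(A\rho_p(v))$ is the value of $F$ on a protocol. Hence $\|\rho_p(v)\|_1\leq\|F\|$, and these terms add up to an element of $\|F\|\fK$. The other terms have total norm at most $\sum_pp\,\gamma(T)\gamma(0)^{p-1}/p!$. \hfill$\Box$

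For a $\tau$-periodic drive $K$, we write $L=L_\tau^K$. Let $\cR_K$ be the span of the eigenvectors of $L$ in $\fB$ with eigenvalue of modulus one, and set
$$n(K)=\dim\cR_K.$$

\begin{prop}\label{p3.3}
i) One has $n(K)<\infty$, the unit ball of $\cR_K$ lies in $\fK$, and $L$ is an isometry of $\cR_K$. There is a contractive projection $\Pi_K$ of $\fB$ onto $\cR_K$, which is a strong limit of powers $L^{k_i}$ with $k_i\to\infty$, such that $L^k(F-\Pi_KF)\to0$ for $F\in\fB$.

ii) If $\gamma(T)=O(T^{-q})$ with $q>0$, then $\|L^k(F-\Pi_KF)\|=O(k^{-q})$ uniformly for $F\in\fH$.

iii) For every trace class $\mu$, there is a unique $\Theta(\mu)\in\cR_K$ such that $L^k(F_\mu-\Theta(\mu))\to0$. The map $\Theta$ is linear, contractive and onto.
\end{prop}

{\it Proof.} i) The orbits of $L$ in $\fB$ are relatively compact, since $L\fH\subset\fH\subset\fK$. For a contraction with relatively compact orbits, the Jacobs--de Leeuw--Glicksberg theorem (\cite{dLG}; \cite{Kr}, Section 2.4) states that
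$$\fB=\overline{\cR_K}\oplus\fB_0,\qquad\fB_0=\{F\in\fB:\ L^kF\to0\}.$$
By (\ref{3.2}), homogeneity and density, $\dist(L^kF,\|F\|\fK)\to0$ for all $F\in\fB$. A finite sum $F$ of eigenvectors with unimodular eigenvalues is a limit point of the sequence $L^kF$, so $F\in\|F\|\fK$. The unit ball of $\cR_K$ is therefore relatively compact, and $n(K)<\infty$. Choose $k_i\to\infty$ with $L^{k_i}\to1$ on $\cR_K$. Then $L^{k_i}$ converges strongly to the projection along $\fB_0$, and the other claims follow. Note that $\Pi_K\fH\subset\fH$.

ii) Let $\delta>0$ and let $(Y_i)$ be a finite $\delta$-net of $\fK$. Choose $F_i\in\fB_0$ with $\|Y_i-F_i\|\leq\dist(Y_i,\fB_0)+\delta$, and then $k_\delta$ with $\|L^{k_\delta}F_i\|\leq\delta$ for all $i$. Every $F\in\fB_0$ is within $2\dist(F,\fK)+3\delta$ of some $F_i$. By homogeneity,
$$\|L^{k_\delta}F\|\leq4\delta s+2\dist(F,s\fK),\qquad F\in\fB_0,\quad s\geq0.$$
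Let $e(k)$ be the supremum of $\|L^kF\|$ over $F\in\fH\cap\fB_0$, a nonincreasing function of $k$. Apply the last inequality to $L^{2k}F$ with $s=\|L^kF\|$, and (\ref{3.2}) to $L^kF$. This gives
$$e(3k)\leq4\delta\,e(k)+c\,\gamma(k\tau),\qquad k\geq k_\delta.$$
With $4\delta3^q<1$, iteration gives $e(k)=O(k^{-q})$. Finally, $(F-\Pi_KF)/2\in\fH\cap\fB_0$ for $F\in\fH$.

iii) If $\mu$ is coherent with parameter $\xi$, then by (\ref{2.4}) and (\ref{2.5}),
\be\label{3.4}
\dist(L^kF_\mu,\fH)\leq2\sum_j\int_{k\tau}^\infty|z_j^\xi(t)|\,dt.
\ee
By density, for every $\mu$ there are $F_k\in\fB$ with $\varepsilon_k=\|L^kF_\mu-F_k\|\to0$. The elements $F_k'=L^{-k}\Pi_KF_k$ of $\cR_K$ satisfy $\limsup_l\|L^l(F_\mu-F_k')\|\leq\varepsilon_k$. As $L$ is isometric on $\cR_K$, they form a Cauchy sequence. Its limit is $\Theta(\mu)$, and $\|\Theta(\mu)-F'_k\|\leq\varepsilon_k$. The isometry also gives uniqueness and $\|\Theta(\mu)\|\leq\|\mu\|_1$. If $F_\mu$ is a history, then $\Theta(\mu)=\Pi_KF_\mu$, so $\Theta$ is onto. \hfill$\Box$

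{\it End of the proof of Theorem \ref{t1.1} $(i)(ii)$.} Take $n=n(K)$ and a basis of $\cR_K$ with $LF_l=e^{i\vartheta_l\tau}F_l$. Write $\Theta(\mu)=\sum c_l(\mu)F_l$. For a density matrix, $\Theta(\mu)$ has trace one, so $n\geq1$. A spin correlation satisfies $\tr(\mu O(t))=(L_t^KF_\mu)(\pi_t)$, where $\pi_t=(K(t+\cdot),w,w')$ is periodic in $t$. Hence (\ref{1.5}) holds with
$$p_l^O(t)=e^{-i\vartheta_lt}(L_t^KF_l)(\pi_t),$$
and the remainder is at most $\|L_t^K(F_\mu-\Theta(\mu))\|$. For a field observable, apply Proposition \ref{p2.2} on $[-t,0]$. Up to $o(1)$, it expresses $\tr(\mu O(t))$ as an absolutely convergent integral of spin correlations, and (\ref{1.5}) follows by dominated convergence. For the states in $(ii)$, the right hand side of (\ref{3.4}) is rapidly decreasing. We use (\ref{3.4}) on the first half of $[0,t]$ and Proposition \ref{p3.3} ii) on the second half. \hfill$\Box$

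\section{Attenuation of the drive.}\label{s4}

Write $z=z_++z_-$, where $z_+(t)=\sum_{l\geq1}z^{(l)}e^{il\nu t}$ and $z_-=\overline{z_+}$ on $\R$. These locally square integrable functions extend holomorphically to the upper and to the lower half plane respectively. For $y>0$ set
$$K_y(t)=\overline K+\big(z_+(t+iy)+z_-(t-iy)\big)\cdot V,\qquad K_0=K,\quad K_\infty=\overline K.$$
This is the convolution of $K$ with the Poisson kernel. It is a drive of the same type as $K$, and $(K_y)_{y'}=K_{y+y'}$. The map $y\mapsto K_y$ is continuous from $[0,\infty]$ to $L^2(0,\tau)$. In this section we prove that $n(K)\leq n(\overline K)$.

\subsection{Extremal asymptotic motions.}\label{s4.A}

Let ${\cal S}\subset\cR_K$ be the closure of the image of the density matrices under $\Theta$. It is a compact convex set which spans $\cR_K$. Its elements have trace one and norm one.

Let $T\in\tau\N$. For $v\in X^p$, let ${\bf w}_\pm(v)$ be the time ordered product (later times to the left) of the Heisenberg operators $V_j(T+t)$ over the vertices of sign $\pm$. For an insertion $\fm$, set
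$$\Theta_T(\mu;\fm)=\sum_p\int\fm_p(v)\,\Theta\big({\bf w}_+(v)\,\mu\,{\bf w}_-(v)^*\big)\,dv,$$
where the integral runs over vertices with times at least $-T$. The norm of this element is at most $\|\fm\|\,\|\mu\|_1$. The part of $\fm$ having a vertex after $k\tau$ tends to zero as $k\to\infty$. Therefore
\be\label{4.1}
\lim_{k\to\infty}\ \sup_\pi\Big|\la K_{[-T,k\tau]}\cdot\pi;\fm\ra_\mu-\big(L^{k+T/\tau}\Theta_T(\mu;\fm)\big)(\pi)\Big|=0.
\ee

\begin{prop}\label{p4.1}
Let $F_*$ be an extreme point of ${\cal S}$, and let $\mu_i$ be density matrices with $\Theta(\mu_i)\to F_*$. For every outgoing insertion $\fm$,
\be\label{4.2}
\limsup_{i\to\infty}\ \limsup_{T\to\infty}\ \dist\big(\Theta_T(\mu_i;\fm),\,\C F_*\big)=0.
\ee
\end{prop}

{\it Proof.} For $\xi\in\fh_1$, formulas (\ref{2.4}) and (\ref{2.5}) show that the commutator of $W(\xi)$ with $U_{K'}[w]$ tends to zero in norm as the initial time tends to $+\infty$, uniformly in $K'$ and $w$. In particular, the unitary operator
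$$W^+(\xi)=\lim_{t\to\infty}U_K(t,0)^*W(\xi)U_K(t,0)$$
exists as a norm limit. It commutes asymptotically with all the observables whose expectations define $L^kF_\mu$. Hence $\Theta(W^+(\xi)\mu)=\Theta(\mu W^+(\xi))$ for all trace class $\mu$.

Let $W_i$ be any sequence of operators $W^+(\xi_i)$ multiplied by phases. Then
$$\tfrac14\Theta\big((1\pm W_i)\mu_i(1\pm W_i)^*\big)=\tfrac12\Theta(\mu_i)\pm\tfrac14\Theta\big((W_i+W_i^*)\mu_i\big).$$
These two elements are nonnegative multiples of elements of ${\cal S}$, and their sum tends to $F_*$. Since ${\cal S}$ is compact and $F_*$ is extreme, their limit points are multiples of $F_*$. Applying this also to $\sqrt{-1}\,W_i$, we obtain
\be\label{4.3}
\sup_{\xi\in\fh_1}\dist\big(\Theta(W^+(\xi)\mu_i),\,\C F_*\big)\longrightarrow0\qquad(i\to\infty).
\ee
Proposition \ref{p2.2}, formula (\ref{4.1}) and the isometry of $L$ on $\cR_K$ give, for fixed $\mu$ and $\xi$,
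$$e^{-\|\xi\|^2/2}\,\Theta_T(\mu;e^{f^\xi})-\Theta\big(W^+(e^{iT\Lambda}\xi)\mu\big)\longrightarrow0\qquad(T\to\infty).$$
With (\ref{4.3}), this proves (\ref{4.2}) for $\fm=e^{f^\xi}$. The left hand side of (\ref{4.2}) is a seminorm in $\fm$, bounded by $\|\fm\|$. So it vanishes on all outgoing insertions. \hfill$\Box$

\subsection{Deformation of the time contour.}\label{s4.B}

The next proposition is the main step. The norm of $\fm$ may be exponentially large in $R$, but the error $\eta$ does not depend on $R$.

\begin{prop}\label{p4.2}
For every $\eta>0$ there is $y_0>0$ with the following property. For all $y\in(0,y_0]$ and $R\in\tau\N$, there is an outgoing insertion $\fm$ such that, for every density matrix $\mu$,
\be\label{4.4}
\limsup_{T\to\infty}\ \sup_\pi\Big|\la K_{[-T,R]}\cdot\pi;\fm\ra_\mu-\la K_{[-T,0]}\cdot(K_y)_{[0,R]}\cdot\pi\ra_\mu\Big|\leq\eta.
\ee
\end{prop}

{\it Proof.} Let $I=[0,R]$ and $y\leq\min(1,\alpha/4)$. Constants are independent of $y$, $R$, $T$ and $\pi$.

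{\it First step. Choice of $\fm$.} Set $\delta(t)=z_+(t+2iy)-z_+(t)=\sum_{l\geq1}\delta^{(l)}e^{il\nu t}$. Its norm $\|\delta\|$ in $L^2(0,\tau)$ tends to zero with $y$. Let $\theta_0$ be smooth, equal to $0$ for $t\leq-2$ and to $1$ for $t\geq-1$, and set $\theta(t)=\theta_0(t)-\theta_0(t-R-3)$. Thus $\theta=1$ on $[-1,R+1]$. Fix $r_0<r_1<r_2<\nu$ and a smooth function $\kappa$ equal to $1$ for $\omega\leq r_1$ and to $0$ for $\omega\geq r_2$. Define
$$\zeta=\theta\delta-q,\qquad\hat q=\kappa\,\widehat{\theta\delta}.$$
Explicitly,
$$\hat q(\omega)=\kappa(\omega)\sum_{l\geq1}\delta^{(l)}\big(1-e^{-i\omega R}e^{-3i(\omega-l\nu)}\big)\frac{\widehat{\theta_0'}(\omega-l\nu)}{i(\omega-l\nu)}.$$
On the support of $\kappa$ one has $|\omega-l\nu|\geq(l+|\omega|)/c$. Hence $\hat q=\hat q_1+e^{-i\omega R}\hat q_2$, where $\hat q_1$ and $\hat q_2$ are supported in $(-\infty,r_2]$ and each of their Schwartz seminorms is $O(\|\delta\|)$. So $q$ extends holomorphically to the lower half plane, continuously up to $\R$, and
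\be\label{4.5}
|q(t-is)|\leq c\|\delta\|\big(\la t\ra^{-2}+\la t-R\ra^{-2}\big),\qquad0\leq s\leq1.
\ee
The function $\zeta$ is integrable and $\hat\zeta$ is supported in $[r_1,\infty)$. By Proposition \ref{p2.1}, $\zeta\in{\cal E}$, so $\zeta^\sharp$ is outgoing.

Next, let $D$ be the symmetric kernel on $X^2$ which vanishes when the two signs agree and satisfies
\begin{align*}
D((t,j,+),(t',k,-))&=\big\la g_k(t'),\,1_I\big(g_j(t+2iy)-g_j(t)\big)\big\ra\\
&=\int_I\big\la g_k(t')(x),\,g_j(t+2iy)(x)-g_j(t)(x)\big\ra_\fk\,dx.
\end{align*}
By (\ref{2.1}), this is a Bochner integral in $L^1(X^2)$, and the expansion of the integrand in an orthonormal basis of $\fk$ converges in $L^1(X^2)$. By Proposition \ref{p2.1} ii), $D$ is outgoing. We take
$$\fm=\exp(\zeta^\sharp+D/2).$$

{\it Second step. Cauchy's theorem.} Suppose that $\mu=P_\Omega\otimes\rho$. By Section \ref{s2.C}, $\la K_{[-T,R]}\cdot\pi;\fm\ra_\mu$ is given by the Wick expansion with two changes. The term $\zeta\cdot V$ is added to the drive, which becomes, at a point $p\in I$,
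\be\label{4.6}
\overline K+\big(z_-(p)+z_+(p+2iy)-q(p)\big)\cdot V.
\ee
The contraction between a $+$ vertex $(p,j)$ and a $-$ vertex $(p',k)$ becomes
\be\label{4.7}
\big\la g_k(p'),\ 1_{I^c}\,g_j(p)+1_I\,g_j(p+2iy)\big\ra.
\ee
Expand also in powers of the drive on $I$. Each term is then an integral over the ordered times of the $+$ factors and the ordered times of the $-$ factors. There is no ordering constraint between the two families, and the protocol has no letter before time $R$. On the rectangle $I+i[-y,0]$, the integrand is holomorphic in the $+$ variables and antiholomorphic in the $-$ variables. This follows from (\ref{2.7}), (\ref{4.6}) and (\ref{4.7}).

An ordered integral of a holomorphic function along a path in a convex set depends only on the end points of the path. For both families, we may thus replace $I$ by the path
$$0\ \longrightarrow\ -iy\ \longrightarrow\ R-iy\ \longrightarrow\ R.$$
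To justify this when $z_-$ is not continuous up to $\R$, replace it in (\ref{4.6}) by the partial sums of its Fourier series. These converge in $L^1$ on both paths, because the Cauchy--Schwarz inequality gives
\be\label{4.8}
|z_\pm(t\pm is)|\leq c\,s^{-1/2}\|z\|_{L^2(0,\tau)},\qquad s>0,
\ee
and the same bound for the remainders of the series. The expansions converge absolutely on both paths.

{\it Third step. Comparison.} Parametrize the horizontal parts of the new contour by $t={\rm Re}\,p$. We compare the data on this contour with those of the Wick expansion of
$$\pi_y=K_{[-T,0]}\cdot(K_y)_{[0,R]}\cdot\pi,$$
the latter being extended by zero on the two vertical segments. We will use that, for each $x$, the set of $t$ such that exactly one of $t$, $t+x$ lies in $I$ has measure at most $2|x|$.

Consider first the drives. At $p=t-iy$ with $t\in I$, expression (\ref{4.6}) equals $K_y(t)-q(t-iy)\cdot V$. For $t\notin I$, the difference of the drives is $(\theta\delta-q)(t)\cdot V$. On the vertical segments we use (\ref{4.8}). With (\ref{4.5}), the difference of the drives has $L^1$ norm at most $c(\|\delta\|+\sqrt y)$.

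Consider next two vertices of the same sign on the horizontal parts. Their contraction is unchanged if both times are in $I$, or both outside $I$. Otherwise $C(t-t')$ is replaced by $C(t-t'\pm iy)$. The difference has $L^1$ norm at most
\be\label{4.9}
c\sum_\pm\int|x|\,|C(x\pm iy)-C(x)|\,dx\leq cy.
\ee

For opposite signs, the vector on the right in (\ref{4.7}) equals
\begin{align*}
&g_j(t+iy)+1_{I^c}\big(g_j(t-iy)-g_j(t+iy)\big)&&\hbox{if }t\in I,\\
&g_j(t)+1_I\big(g_j(t+2iy)-g_j(t)\big)&&\hbox{if }t\notin I.
\end{align*}
One has $\la g_k(t'-iy),g_j(t+iy)\ra=C_{kj}(t'-t)$. So the first terms give exactly $C_{kj}(t'-t)$ when both times are in $I$ or both outside $I$. They give $C_{kj}(t'-t\pm iy)$ otherwise, and (\ref{4.9}) applies again. For the second terms, note that $\int|\la g_k(p'),\xi\ra|\,|dp'|\leq c\|\xi\|_{L^1}$ along the contour. Their contribution is therefore at most $cy\int|x|\la x\ra^{-5/2}dx$, by (\ref{2.1}).

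Finally, the contractions having a vertex on a vertical segment have $L^1$ norm at most $cy$, again by (\ref{2.1}).

The differences thus have total $L^1$ norm at most $\varepsilon(y)=c(\|\delta\|+\sqrt y)$. Factor the exponential of the differences out of the expansion, and sum the remaining series by (\ref{2.6}). We obtain
\be\label{4.10}
\la K_{[-T,R]}\cdot\pi;\fm\ra_\mu=\la\pi_y\ra_\mu+E(\pi_y,\mu).
\ee
Here $E(\pi_y,\mu)$ is a sum of integrals of numbers $\la\pi'\ra_\mu$, where $\pi'$ is $\pi_y$ with additional letters, and the total weight is at most $e^{\varepsilon(y)}-1$. Vertices on the vertical segments give letters at the times $0$ and $R$. This formula defines $E(\pi_y,\mu)$ for every trace class $\mu$, with
$$|E(\pi_y,\mu)|\leq(e^{\varepsilon(y)}-1)\|\mu\|_1.$$
The weights do not depend on the drive outside $I$, and (\ref{4.10}) remains true if $K$ is replaced on $[-T,0]$ by any other drive.

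{\it Fourth step. General states.} Let $\mu$ be coherent with parameter $\xi$. By (\ref{2.4}), we return to the vacuum by adding $z^\xi(\cdot+T)\cdot V$ to all the drives. The $L^1$ norm of this term on $[0,\infty)$ tends to zero as $T\to\infty$. By (\ref{2.5}), (\ref{4.10}) then holds up to an error which tends to zero uniformly in $\pi$, for fixed $y$ and $R$. Both sides of (\ref{4.10}) are linear in $\mu$ and bounded uniformly in $T$ and $\pi$. By density, the same conclusion holds for every trace class $\mu$. It remains to choose $y_0$ such that $e^{\varepsilon(y)}-1\leq\eta$ for $y\leq y_0$. \hfill$\Box$

\subsection{Monotonicity of the number of asymptotic motions.}\label{s4.C}

\begin{prop}\label{p4.3}
One has $n(K)\leq n(\overline K)$.
\end{prop}

{\it Proof. First step.} We show that $n(K)\leq n(K_y)$ for small $y$. Take $\eta$, $y$, $R$, $\fm$ as in Proposition \ref{p4.2}, and $F_*$, $\mu_i$ as in Proposition \ref{p4.1}. Apply (\ref{4.4}) to the protocols $K_{[R,R+k\tau]}\cdot\pi$ and use (\ref{4.1}). This gives
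$$\limsup_{T\to\infty}\ \limsup_{k\to\infty}\Big\|L^k\Big(L_R^KL^{T/\tau}\Theta_T(\mu_i;\fm)-L_R^{K_y}L^{T/\tau}F_{\mu_i}\Big)\Big\|\leq\eta.$$
Let $T\to\infty$ along a sequence for which $L^{T/\tau}\to1$ on $\cR_K$, so that $L^{T/\tau}F_{\mu_i}\to\Theta(\mu_i)$. Then let $i\to\infty$. Recall that $\|L^kF\|\to\|\Pi_KF\|$ for $F\in\fB$. By Proposition \ref{p4.1}, after extracting subsequences, we find $\beta\in\C$ such that
$$\|\beta L_R^KF_*-\Pi_KL_R^{K_y}F_*\|\leq\eta.$$
Taking traces gives $|\beta-1|\leq\eta$. Hence
\be\label{4.11}
\|L_R^KF_*-\Pi_KL_R^{K_y}F_*\|\leq2\eta\qquad\hbox{for all }R\in\tau\N.
\ee
The extreme points of ${\cal S}$ span $\cR_K$. Fix a basis $(F_l)$ among them, and $M$ such that $\sum|s_l|\leq M\|\sum s_lF_l\|$ for all scalars $s_l$. Take $\eta=1/(4M)$. Since $L_R^K$ is isometric on $\cR_K$ and $\Pi_K$ is a contraction, (\ref{4.11}) gives
$$\|L_R^{K_y}F\|\geq\|F\|/2,\qquad F\in\cR_K,\quad R\in\tau\N,\quad0<y\leq y_0.$$
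Letting $R\to\infty$, we see that $\Pi_{K_y}$ is injective on $\cR_K$. So $n(K)\leq n(K_y)$.

{\it Second step.} We show that $Y=\{y\in[0,\infty]:\ n(K_y)\geq n(K)\}$ is closed. Let $y_i\in Y$ tend to $y$. By Auerbach's lemma, $\cR_{K_{y_i}}$ contains $n(K)$ unit vectors $F_{i,l}$ with $\|\sum_ls_lF_{i,l}\|\geq\max|s_l|$. They lie in the compact set $\fK\cap\fB$. Along a subsequence, they converge to linearly independent vectors. By (\ref{3.1}), every $F$ in the span of the limits satisfies $\|L_{k\tau}^{K_y}F\|=\|F\|$ for all $k$. Thus $\Pi_{K_y}$ is injective on this span, and $y\in Y$.

The set $Y$ contains $0$, so it has a largest element $y$. If $y$ were finite, the first step applied to $K_y$ would give a larger one. Hence $\infty\in Y$. \hfill$\Box$

\section{Proof of Theorem \ref{t1.1} $(iii)$ (Constant fields).}\label{s5}

\begin{prop}\label{p5.1}
One has $n(\overline K)\leq m^2$.
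\end{prop}

{\it Proof.} Here $L=L_\tau^{\overline K}$. Let $\psi_t$ be the Schr\"odinger evolution of a unit vector $\psi=\Omega\otimes u$ under a drive which equals $\overline K$ after some time. By Proposition \ref{p3.3}, there is $F\in\cR_{\overline K}$ such that the memory of $P_{\psi_{k\tau}}$ is asymptotic to $L^kF$. The elements $F$ obtained in this way span $\cR_{\overline K}$. Indeed, by (\ref{2.4}) and (\ref{2.5}), they approximate $\Theta(\mu)$ for every coherent $\mu$. It is therefore enough to show that each such $F$ is the memory of a density matrix supported on the closed span of the eigenvectors of $\overline H$.

{\it First step. The emission stops.} Set $A_t=\sum_j\int_0^tg_j(s)\otimes V_j(s)\psi\,ds\in\fh\otimes\cH$. By (\ref{2.3}),
\be\label{5.1}
\la\psi_t,H_f\psi_t\ra=\|(\Lambda^{1/2}\otimes1)A_t\|^2.
\ee
This is bounded in $t$, because $\overline H$ is eventually conserved and $H_f\leq2\overline H+c$. Let $B$ be a weak limit point of $(\Lambda^{1/2}\otimes1)A_t$ as $t\to\infty$. We claim that, for $\xi\in L^1\cap L^2(\R;\fk)$,
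\be\label{5.2}
\Big\|\sum_j\int_{-t}^\infty\la\xi,g_j(s)\ra\,V_j(t+s)\psi\,ds\Big\|\longrightarrow0\qquad(t\to\infty).
\ee
The functions $\la\xi,g_j(\cdot)\ra$ are integrable with integral zero. By (\ref{2.2}), we may replace them by their convolutions with $\varrho_\varepsilon$. These are of the form $\la\xi',g_j(\cdot)\ra$ with $\xi'\in D(\Lambda^{-1/2})\subset\fh$. The vector in (\ref{5.2}) is then the partial scalar product of $B$ with $e^{it\Lambda}\Lambda^{-1/2}\xi'$. It tends to zero in norm, since $B$ defines a Hilbert--Schmidt operator and $e^{it\Lambda}\to0$ weakly.

{\it Second step. Photon bounds.} Set $g_j^\flat(s)=1_{x>0}\,g_j(s)$ for $s<0$, and $g_j^\flat(s)=-1_{x<0}\,g_j(s)$ for $s>0$. By (\ref{2.1}), $\|g_j^\flat(s)\|\leq c\la s\ra^{-2}$. For $\xi\in\fh_1$, formula (\ref{2.3}), and then (\ref{5.2}) applied to $1_{x<0}\,\xi$, give
\begin{align*}
\|a(\xi)\psi_t\|&=\Big\|\sum_j\int_{-t}^0\la\xi,g_j(s)\ra V_j(t+s)\psi\,ds\Big\|\\
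&=\Big\|\sum_j\int_{-t}^\infty\la\xi,g^\flat_j(s)\ra V_j(t+s)\psi\,ds\Big\|+o(1).
\end{align*}
Choose an orthonormal basis $(\xi_i)$ of $\fh$ whose span is a dense subspace of $\fh_1$. Let $E_l$ be the span of $\xi_1,\dots,\xi_l$, and let $J_l$ be the orthogonal projection on $\fh\ominus E_l$. By Minkowski's inequality, for $0\leq l<l'$,
\be\label{5.3}
\limsup_{t\to\infty}\sum_{l<i\leq l'}\|a(\xi_i)\psi_t\|^2\leq\varepsilon_l^2,\qquad\varepsilon_l=\sum_j\int\|J_lg_j^\flat(s)\|\,ds.
\ee
One has $\varepsilon_l\to0$ by dominated convergence.

Iterating (\ref{2.3}) also gives $\|a(\eta_1)\cdots a(\eta_p)\psi_t\|\leq c^p\prod|\eta_i|_1$ for $\eta_i\in\fh_1$. By Wick ordering, with $a^\#$ standing for $a$ or $a^*$,
\be\label{5.4}
|\la\psi_t,a^\#(\eta_1)\cdots a^\#(\eta_p)A\,\psi_t\ra|\leq c^p\sqrt{p!}\ \|A\|\prod|\eta_i|_1
\ee
for every matrix $A$. We call these expectations the moments of $\psi_t$.

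{\it Third step. The limit state.} Choose $t_k\to\infty$ in $\tau\N$ such that the memory of $P_{\psi_{t_k}}$ tends to $F$. By (\ref{5.4}) and a diagonal extraction, we may assume that, for each $l$, the reduced density matrices on $\cF(E_l)\otimes\C^d$ converge in trace norm, with all their moments. Let $\mu^{(l)}$ be the limit, tensored with the vacuum of $\cF(\fh\ominus E_l)$. By (\ref{5.3}), in the state $\mu^{(l')}$ the modes orthogonal to $E_l$ are empty with probability at least $1-\varepsilon_l^2$. Hence $\|\mu^{(l')}-\mu^{(l)}\|_1\leq c\,\varepsilon_l$, and $\mu^{(l)}$ converges to a density matrix $\mu$.

The moments of $\psi_{t_k}$ converge to those of $\mu$ for $\eta_i\in\bigcup E_l$. By (\ref{5.4}), this extends to all $\eta_i\in\fh_1$. The bound (\ref{5.4}) also makes the Dyson series on a bounded time interval converge uniformly in $k$, in expectation. This has two consequences. First, $F_\mu(\pi)=F(\pi)$ for every protocol $\pi$. Second, for $s\geq0$, the moments of $\mu(s)=e^{-is\overline H}\mu e^{is\overline H}$ are the limits of those of $\psi_{t_k+s}$. By (\ref{5.3}),
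$$\tr\big(\mu(s)\,{\rm d}\Gamma(J_l)\big)\leq\varepsilon_l^2\qquad\hbox{for all }s\geq0,\ l\geq0.$$
Let $P$ be the finite rank projection on the vectors with at most $M$ photons, all in $E_l$. Then $\tr(\mu(s)P)\geq1-\varepsilon_l^2-\varepsilon_0^2/M$ for all $s\geq0$. By the RAGE theorem (\cite{RS}, Theorem XI.115), the time average of $\tr(\mu(s)P)$ has a limit at most $\tr(\mu P_{pp})$, where $P_{pp}$ projects on the pure point subspace of $\overline H$. Letting $l,M\to\infty$ gives $\tr(\mu P_{pp})=1$, as required. \hfill$\Box$

{\it End of the proof of Theorem \ref{t1.1}.} Propositions \ref{p4.3} and \ref{p5.1} give $n\leq m^2$. In particular $m\geq1$. If $m=1$, then $\cR_K$ is a line. Its unique element of trace one is fixed by $L$, and equals $\Theta(\mu)$ for every density matrix $\mu$. \hfill$\Box$

\section{Proof of Theorem \ref{t1.2} (Eigenvectors of the averaged Hamiltonian).}\label{s6}

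From now on $r_0=0$. Theorem \ref{t1.2} follows from Theorem \ref{t1.1} and the next two propositions.

\begin{prop}\label{p6.1}
Every eigenvector of $\overline H$ is a ground state.
\end{prop}

{\it Proof.} Let $\overline H\psi=E\psi$. Set $H=\overline H-E$, $V_j(t)=e^{itH}V_je^{-itH}$, and let $\cH_+$ be the spectral subspace $H\geq0$.

{\it First step.} The iterated commutators of $H_f$ with $\phi(g_j)$ are $H_f^{1/2}$-bounded fields, so $D(H^l)=D(H_f^l)$ for all $l$. Let $\tilde\xi_1,\dots,\tilde\xi_p\in C_c^\infty((0,\infty);\fk)$, with $p\geq1$. The operator $a(\xi_1)\cdots a(\xi_p)(H_f+1)^{-p}$ is bounded, and $e^{it\Lambda}\to0$ weakly. Hence $a(\xi_1)\cdots a(\xi_p)e^{itH_f}\psi\to0$ as $t\to\pm\infty$. Apply (\ref{2.3}) $p$ times to the vector $e^{isH_f}\psi$, and let $s\to-\infty$, $t\to+\infty$. Using Proposition \ref{p2.1} i) and the density of tensor products, we get, for all indices $j_1,\dots,j_p$,
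\be\label{6.1}
\int_{\R^p}f(t_1,\dots,t_p)\,{\rm T}\big(V_{j_1}(t_1)\cdots V_{j_p}(t_p)\big)\psi\,dt=0\qquad\hbox{if }\hat f\in C_c^\infty((0,\infty)^p).
\ee
Here ${\rm T}$ denotes time ordering.

{\it Second step.} We show by induction on $p$ that all products of $p$ operators $V_j(t)$, at arbitrary real times, map $\psi$ into $\cH_+$. This is clear for $p=0$. Assume it for fewer than $p$ factors. It then remains true for fewer than $p$ factors when bounded functions of $H$ are placed between them.

Fix the indices and write $V^i=V_{j_i}$. For $\omega\in\C^p$ with ${\rm Re}\,\omega_i>0$, set
$$Z(\omega)=\sum_{\varsigma}V^{\varsigma(p)}\big(H+\omega_{\varsigma(1)}+\dots+\omega_{\varsigma(p-1)}\big)^{-1}V^{\varsigma(p-1)}\cdots\big(H+\omega_{\varsigma(1)}\big)^{-1}V^{\varsigma(1)}\psi,$$
the sum running over permutations. All the resolvents act on $\cH_+$, so $Z$ is holomorphic. In (\ref{6.1}), integrate over the differences of consecutive times, with an Abel regularization. If $t$ denotes the largest time, we obtain
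$$\int dt\int d\omega\ \hat f(\omega)\,e^{it(H+\omega_1+\dots+\omega_p)}Z(\omega)=0.$$
Write $\omega_i=\Delta/p+k_i$ with $\sum k_i=0$. Let $u\in C_c^\infty((\Delta_0,\infty))$ with $\Delta_0>0$. The function
$$Y(k)=\int dt\int d\Delta\ u(\Delta)\,e^{it(H+\Delta)}Z\big((\Delta/p+k_i)_i\big)$$
is holomorphic on the tube $\sum k_i=0$, $|{\rm Re}\,k_i|<\Delta_0/p$. It vanishes for real $k$, since $\hat f$ is arbitrary. So it vanishes on the whole tube.

For $s\in\R^p$ with $\sum s_i=0$ and $s_{\varsigma(1)}<\dots<s_{\varsigma(p)}$, set $\ell(s)=\max s_i$ and
$$\Xi(s)=V^{\varsigma(p)}e^{-(s_{\varsigma(p)}-s_{\varsigma(p-1)})H}V^{\varsigma(p-1)}\cdots e^{-(s_{\varsigma(2)}-s_{\varsigma(1)})H}V^{\varsigma(1)}\psi.$$
Then $\|\Xi(s)\|\leq\|\psi\|$. For a suitable Lebesgue measure on this hyperplane,
$$Z(\omega)=\int e^{-\sum\omega_i(\ell(s)-s_i)}\,\Xi(s)\,ds.$$
Since $\ell(s)\geq|s|/c$, Fubini's theorem gives, for real $k$,
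$$0=Y(ik)=2\pi\int e^{ik\cdot s}\,u(-H)\,e^{\ell(s)H}\,\Xi(s)\,ds.$$
The integrand decays exponentially. By injectivity of the Fourier transform and continuity, $u(-H)\Xi(s)=0$ whenever the $s_i$ are distinct. As $u$ is arbitrary, $\Xi(s)\in\cH_+$. Analytic continuation in the differences $s_{\varsigma(i+1)}-s_{\varsigma(i)}$ to the imaginary axis completes the induction.

{\it Third step.} The closed span of all these vectors is a subspace $\cH'\subset\cH_+$, invariant under $e^{itH}$ and the $V_j$. The $V_j$ generate all $d\times d$ matrices, so the projection on $\cH'$ has the form $P\otimes1$. Taking the partial traces of $H$ and of $V_jH$ over $\C^d$, we see that $P$ commutes with $H_f$ and with each $\phi(g_j)$. Hence it commutes with $W(\xi)$ for $\xi$ in the real span of the $g_j(t)$.

This real span is dense in the closed complex span $\fh_c$ of the $g_j(t)$. Indeed, $\la\xi,g_j(t)\ra$ has only positive frequencies, so it vanishes identically if its real part does. By irreducibility, $P$ acts only on the second factor of $\cF=\cF(\fh_c)\otimes\cF(\fh_c^\perp)$. The photons in $\fh_c^\perp$ are free and have absolutely continuous energy, so the eigenvector $\psi\in\cH'$ contains none of them. Thus $\cH'$ contains $\cF(\fh_c)\otimes\Omega\otimes\C^d$. Therefore $H\geq0$ on this space, and so on $\cH$. \hfill$\Box$

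\begin{prop}\label{p6.2}
In cases $(a)$ and $(b)$ of Theorem \ref{t1.2}, the ground state of $\overline H$ is simple.
\end{prop}

{\it Proof of $(a)$.} For $N=1$, one has $S_{jk}(\omega)=s(\omega)\delta_{jk}$. Rotating the $\sigma_j$ and the $g_j$ together, we may assume that $\overline b_1=(-\beta,0,0)$ with $\beta>0$. It suffices to work on $\cF(\fh_c)\otimes\C^2$. Set $g_\pm=(g_1\pm ig_2)/\sqrt2$ and $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. The vectors $g_+$, $g_-$, $g_3$ generate orthogonal $\Lambda$-invariant subspaces whose sum is $\fh_c$. Identify each of them with $L^2(\R_+,s(\omega)d\omega)$, in such a way that its generator is the constant function $-1$.

Write $\sigma_3\phi(g_3)=(1+\sigma_3)\phi(g_3)-\phi(g_3)$. Since $\Lambda^{-1}g_3\in\fh$, a Weyl transformation maps $H_f-\phi(g_3)$ to $H_f$ plus a constant, and shifts $\phi(g_3)$ by a constant. So $\overline H$ is unitarily equivalent to $H_0-B$, where $H_0$ is $H_f$ plus a diagonal matrix and
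$$B=\beta\sigma_1+\Big(\sqrt2\,\sigma_+a_-^*(1)+\sqrt2\,\sigma_-a_+^*(1)+(1+\sigma_3)a_3^*(1)+\hbox{adjoint}\Big).$$
The Hilbert space is an $L^2$ space over spin values and photon configurations. On it, $H_0$ is a multiplication operator, and $B$ preserves positivity and is infinitesimally $H_0$-bounded. For large $c$,
$$(H_0-B+c)^{-1}=\sum_{l\geq0}(H_0+c)^{-1}\big(B(H_0+c)^{-1}\big)^l,$$
and each term preserves positivity.

The operator $B$ can flip the spin, and it can annihilate a photon of any of the three types for a suitable value of the spin. Hence, for each nonzero $f\geq0$, some $(B(H_0+c)^{-1})^lf$ has a positive component on the vacuum with spin up. This configuration is an atom of the measure space. It follows that $\la f',(H_0-B+c)^{-1}f\ra>0$ for all nonzero $f,f'\geq0$. For a positivity improving bounded selfadjoint operator, an eigenvalue equal to the norm is simple (\cite{RS}, Theorem XIII.43). This proves the claim.

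{\it Proof of $(b)$.} Here constants depend only on $N$ and $\chi$. Let $\beta=\min|\overline b_\lambda|$, let $u$ be the unit ground state of $\overline K$, and set $P=1-P_u$ and $V_j'=V_j-\la u,V_ju\ra$. After a Weyl transformation and the subtraction of a constant, $\overline H$ becomes
$$H=H_f+K'+\sum_jV_j'\big(\phi(g_j)+\kappa_j\big),\qquad K'u=0,\quad K'\geq2\beta P,\quad|\kappa_j|\leq ch.$$
The trial vector $\Omega\otimes u$ shows that $E=\inf{\rm spec}\,H\leq0$. Completing the square gives $2\beta P\leq H-E+ch$. For a unit ground state $\psi$ and $\omega>0$, we deduce
$$\|P\psi\|^2\leq ch/\beta,\qquad\|(H-E+\omega)^{-1}P\|^2\leq c(\omega^{-1}+h\omega^{-2})/\beta.$$
We use these bounds and the identity $V_j'=PV_j'+P_uV_j'P$ in the pull-through formula
$$a(k)\psi=-\sum_jg_j(k)\,(H-E+|k|)^{-1}V_j'\psi.$$
This gives $\|P\psi\|^2+\la\psi,{\rm d}\Gamma(1)\psi\ra\leq ch(1+h)/\beta$, which is less than $1$ if $c_0$ is large. The left hand side is at least $1$ when $\psi\perp\Omega\otimes u$. So no ground state is orthogonal to $\Omega\otimes u$, and the ground state is simple. \hfill$\Box$

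\section{Proof of Theorem \ref{t1.3} (The radiated power).}\label{s7}

By Theorem \ref{t1.1} $(i)$, the limits
\begin{align*}
G_j(t)&=\lim_{M\to\infty}\frac1M\sum_{l<M}\la\psi,V_j(t+l\tau)\psi\ra,\\
G_{jk}(t,s)&=\lim_{M\to\infty}\frac1M\sum_{l<M}\la V_j(t+l\tau)\psi,V_k(s+l\tau)\psi\ra
\end{align*}
exist locally uniformly. They are bounded, continuous, and invariant under a simultaneous shift of the times by $\tau$. The kernel $G_{jk}(t,s)$ is positive semidefinite. Formulas (\ref{5.1}) and (\ref{5.4}) hold for every drive. By (\ref{5.1}),
$$\la\psi,H_f(t)\psi\ra=\sum_{j,k}\int_0^t\!\!\int_0^tiC_{jk}'(s-s')\,\la V_j(s)\psi,V_k(s')\psi\ra\,ds\,ds'.$$
Since $C'$ is integrable, the radiated power exists. It is nonnegative. We assume that it is zero, and show that $b$ is constant.

{\it First step.} Let $\tilde\xi\in C_c^\infty((0,\infty);\fk)$ and $\xi_l=e^{il\tau\Lambda}\xi$. The sequence $\la\xi,\xi_l\ra$ is summable, so $\sum_l|\xi_l\ra\la\xi_l|\leq c\Lambda$, and $\sum_la^*(\xi_l)a(\xi_l)\leq cH_f$. With $\varphi_M=U_K(M\tau,0)\psi$, our assumption gives
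$$\frac1M\sum_{l<M}\|a(\xi_l)\varphi_M\|^2\longrightarrow0.$$
If $\xi'$ is a second vector of the same type, $\|a^*(\xi_l')\varphi_M\|$ is bounded, by (\ref{5.4}). So the means of $\la\varphi_M,a(\xi_l)\varphi_M\ra$ and of $\la\varphi_M,a(\xi_l')a(\xi_l)\varphi_M\ra$ also tend to zero. Now use (\ref{2.3}), Proposition \ref{p2.1} i) and the Cauchy--Schwarz inequality for $G$. For $\hat f,\hat f_1\in C_c^\infty((0,\infty))$, we obtain
\be\label{7.1}
\int G_j(s)f(s)\,ds=0,\qquad\int G_{jk}(t,s)f(s)\,ds=0,
\ee
\be\label{7.2}
\iint f_1(t)f(s)\Big(1_{t>s}\,G_{jk}(t,s)+1_{s>t}\,G_{kj}(s,t)\Big)\,dt\,ds=0.
\ee
The function $G_j$ is real and periodic, so it is constant by (\ref{7.1}).

{\it Second step.} For an integer $l\geq1$, set
$$G_{jk}^l(r)=\frac1\tau\int_0^\tau e^{il\nu t}\,G_{jk}(t,t-r)\,dt.$$
Define its Carleman transform by
$$R_{jk}^l(\omega)=\int_0^\infty G_{jk}^l(r)e^{-i\omega r}dr\ \ ({\rm Im}\,\omega<0),\qquad R_{jk}^l(\omega)=-\int_{-\infty}^0G_{jk}^l(r)e^{-i\omega r}dr\ \ ({\rm Im}\,\omega>0).$$
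The jump of $R_{jk}^l$ across $\R$ is the Fourier transform of $G_{jk}^l$, which vanishes on $(0,\infty)$ by (\ref{7.1}). So $R_{jk}^l$ is holomorphic on $\C\setminus(-\infty,0]$. In (\ref{7.2}), take $\hat f$ concentrated near $\omega$ and $\hat f_1$ near $l\nu-\omega$. We find
$$R_{jk}^l(\omega)+R_{kj}^l(l\nu-\omega)=0,\qquad0<\omega<l\nu.$$
The second term is holomorphic on $\C\setminus[l\nu,\infty)$. Hence $R_{jk}^l$ is entire, it has no jump, and $G_{jk}^l=0$. The coefficients with $l\leq-1$ vanish as well, because $G_{jk}(t,s)=\overline{G_{kj}(s,t)}$. Thus $G_{jk}(t,s)$ depends only on $t-s$.

{\it Third step.} Fix one spin and omit its label. Write $\phi_l$ for $\phi(g_l)$. The Heisenberg equation reads
$$\dot\sigma_1=2(b_2+\phi_2)\sigma_3-2(b_3+\phi_3)\sigma_2.$$
Expand to first order, and bound the remainder by (\ref{5.4}). Uniformly in $t\geq0$,
\be\label{7.3}
{\rm Re}\,\la\sigma_1(t+\varepsilon)\psi,\sigma_3(t)\psi\ra=2\int_t^{t+\varepsilon}b_2(s)\,ds+2\varepsilon\la\psi,\phi_2(t)\psi\ra+O(\varepsilon^2).
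\ee
By (\ref{2.3}),
$$\la\psi,\phi_j(t)\psi\ra=2\sum_k\int_0^t{\rm Im}\,C_{jk}(t-s)\,\la\psi,V_k(s)\psi\ra\,ds.$$
Average (\ref{7.3}) over the shifts $t+l\tau$. By the first step, the average of the field term does not depend on $t$. By the second step, the same is true of the left hand side. Hence, for all $t$ and $t'$,
$$\int_t^{t+\varepsilon}b_2(s)\,ds-\int_{t'}^{t'+\varepsilon}b_2(s)\,ds=O(\varepsilon^2).$$
Dividing by $\varepsilon$ shows that $b_2$ takes the same value at all its Lebesgue points. The argument applies to each component and each spin. So $b$ is constant almost everywhere, contrary to the hypothesis. \hfill$\Box$

\end{document}
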